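\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{situation}[thm]{Situation}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\dv}[1]{\langle #1\rangle}

\begin{document}
\title{Curves and Abstract Jacobians beyond Algebraically Closed Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zilber proved by model theory that a curve of genus at least two over an algebraically closed field can be recovered, along with the field, from the abstract group of points of its Jacobian and the subset of points on the curve. We give a geometric proof, answering a question of Koll\'ar, Lieblich, Olsson and Sawin, and we extend the theorem in three directions. First, it holds over every henselian or real closed field, hence over every local field, and over every large field over which the curve has a split canonical divisor. Second, in the last case it holds for embeddings, with an arbitrary field as target. Third, a curve over a number field is determined, among curves of its genus in characteristic zero, by the linear equivalences among finitely many of its points. In particular it is determined by its Mordell--Weil group, with the rational points marked, over any sufficiently large number field.
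\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $C$ be a curve of genus at least two over a field $k$, embedded in its Jacobian $J$ by means of a rational point. Forget everything except the abelian group $J(k)$ and its subset $C(k)$. Zilber showed that if $k$ is algebraically closed then nothing has been lost. His proof finds the field by a deep theorem of model theory, and says little about which geometric features of $C$ are responsible.

Koll\'ar, Lieblich, Olsson and Sawin \cite{KLOS} asked for an algebro-geometric proof. That question motivates O'Gorman's work \cite{OG} on scheme-theoretic group chunks, which sets out two eventual goals: a geometric proof of Zilber's theorem, and an understanding of what happens over fields that are not algebraically closed. We give such a proof and show that it works over a wide class of fields.

\subsection{Background}
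The following theorem settled a conjecture of Bogomolov, Korotiaev and Tschinkel \cite{BKT}.

\begin{thm}[Zilber \cite{Zil}]\label{zilber}
For $i=1,2$ let $C_i\subset J_i$ be a pointed curve of genus at least two over an algebraically closed field $k_i$. Every group isomorphism $J_1(k_1)\to J_2(k_2)$ carrying $C_1(k_1)$ onto $C_2(k_2)$ is a field isomorphism followed by a bijective isogeny.
\end{thm}

The proof rests on Rabinovich's case \cite{Rab} of the restricted trichotomy, which was later extended in \cite{HS} and proved in full in \cite{CHY}. The same method treats subvarieties of semiabelian varieties \cite{CH} and generalized Jacobians \cite{CDH}. All of these results start from an isomorphism between groups of points over algebraically closed fields. Some hypothesis on the field is needed; see \cite[Proposition~5.3.2]{KLOS}.

Recall that a field $k$ is \emph{large} \cite{Pop} if every smooth one-dimensional $k$-variety with a rational point has infinitely many. Henselian, real closed, separably closed and pseudo algebraically closed (PAC) fields are large. So are the fields of totally real and of totally $p$-adic algebraic numbers.

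\subsection{Overview of Main Results}
Let $C/k$ and $D/L$ be curves. A map $f$ from a subset of $C(k)$ to $D(L)$ is \emph{additive} if
\[
x_1+\dots+x_n\sim y_1+\dots+y_n\quad\Longrightarrow\quad fx_1+\dots+fx_n\sim fy_1+\dots+fy_n,
\]
where repeated points are allowed. A divisor is \emph{split} if it is a sum of distinct rational points.

\begin{thm}\label{main}
Let $k$ be a large field and $L$ a field. Let $C/k$ and $D/L$ be curves with $C(k)\ne\emptyset$ and $2\le g(C)\le g(D)$, and let $f\colon C(k)\to D(L)$ be an additive injection. Assume one of the following:
\begin{enumerate}
\item[(a)] $C$ has a split canonical divisor;
\item[(b)] $L$ is a subfield of $\R$ or of some $\Q_p$;
\item[(c)] $L$ is henselian or real closed, $f$ is bijective, and $f^{-1}$ is additive.
\end{enumerate}
Then there is a unique pair, consisting of a field embedding $\sigma\colon k\to L$ and an $L$-isomorphism $h\colon C^\sigma\to D$, such that $f(x)=h(x^\sigma)$ for all $x\in C(k)$. If $L$ is large and $f$ is surjective, then $\sigma$ is an isomorphism.
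\end{thm}

The fields may be imperfect and of any characteristic. In (a) the field $L$ is arbitrary and $f$ need only preserve linear equivalence in one direction. As far as we know this is new even for $k=L=\mathbb C$.

\begin{cor}\label{iso}
For $i=1,2$ let $C_i\subset J_i$ be a pointed curve of genus at least two over a large field $k_i$. Let $\Phi\colon J_1(k_1)\to J_2(k_2)$ be a group isomorphism carrying $C_1(k_1)$ onto $C_2(k_2)$. Suppose that $C_2$ is hyperelliptic, or that $k_2$ is henselian, real closed, separably closed, PAC of characteristic zero, or a subfield of $\R$ or $\Q_p$. Then there are isomorphisms $\sigma\colon k_1\to k_2$ and $h\colon C_1^\sigma\to C_2$ which induce $\Phi$ on the subgroup generated by $C_1(k_1)$.
\end{cor}

Over an algebraically closed field that subgroup is everything, so we recover Theorem~\ref{zilber}. Because Theorem~\ref{main} applies to embeddings, it also has a finite form, which reaches fields that are far from large.

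\begin{thm}\label{finite}
Let $C$ be a curve of genus $g\ge2$ over a number field $k_0$. There is a finite set $S\subset C(\bar k_0)$ with the following property. If $D$ is a curve of genus $g$ over a field $L$ of characteristic zero, and there is an additive injection $S\to D(L)$, then $D\simeq C^\sigma$ for some embedding $\sigma\colon k_0\to L$.

In particular, let $k$ be any extension of $k_0$ over which the points of $S$ are rational. Then the same conclusion holds whenever some injective homomorphism $J_C(k)\to J_D(L)$ carries $C(k)$ into $D(L)$.
\end{thm}

Here is the idea of the proof. Each class $e$ of degree $g-1$ defines a correspondence $\Gamma_e=\{(x,y):e+x-y\in\Theta\}$. We study the fixed points of a composite of three such correspondences, and call them \emph{triangles}. A triangle is \emph{critical} if the product of the three slopes is $1$. If $f$ preserves critical triangles, it induces a local homomorphism of multiplicative groups, and the linear structure of the canonical system makes this a field embedding.

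The difficulty is to show that $f$ preserves critical triangles. In case (a) we degenerate the correspondences so that all the fixed points become rational. The linear equivalence class of their sum is known, so a double fixed point is certified by a linear relation, which $f$ must respect. In cases (b) and (c) we prove instead that $f$ is automatically continuous.

Producing a field from slopes of correspondences is the idea behind \cite{Rab,HS}, and O'Gorman \cite{OG} conjectured that the argument of \cite{HS} would simplify for Jacobians. There, tangency is detected by a drop in the number of intersection points, which an embedding need not preserve. Recovering addition from multiplicative data goes back to von Staudt and, for function fields, to Uchida \cite{Uch}. Our argument in case (c) is related to the definability of henselian topologies \cite{PZ}. From logic we use only elementary extensions and ultraproducts, and no stability theory.

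\subsection{Future Directions}
\begin{enumerate}
\item We do not know whether Corollary~\ref{iso} holds for all curves over all large fields. By Proposition~\ref{reconstruct}, the only missing step is the preservation of critical triangles.
\item Good reduction at a place gives additive maps that are not injective. Over an algebraically closed field, do places explain all nonconstant additive maps between curves of the same genus?
\item Our proof gives no bound for the set $S$ in Theorem~\ref{finite}.
\end{enumerate}

\subsection{Notation}
A \emph{curve} is smooth, projective and geometrically integral. A \emph{henselian} field is one with a nontrivial henselian valuation. We write $C^\sigma$ and $x^\sigma$ for base change along $\sigma$, $\kappa$ for the canonical class, and $\Theta\subset\Pic^{g-1}$ for the divisor of effective classes. On a hyperelliptic curve, $\iota$ is the hyperelliptic involution. ``Reduced'' means geometrically reduced, and ``general'' refers to the Zariski topology.

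If $h^0(M)=1$, we write $\dv M$ for the effective divisor in the class $M$, and often identify the two. A class is \emph{good} if $h^0(M)=1$ and $\dv M$ is split.

\section{Prerequisites}
We collect what we need about large fields and theta divisors. All curves in this section have genus $g\ge2$ and a rational point.

\subsection{Large Fields}
\begin{fact}[{\cite[Proposition~1.1]{Pop}}]\label{pop}
A field $k$ is large if and only if it is existentially closed in $k((t))$.
\end{fact}

Over a henselian or real closed field, the words ``open'' and ``near'', applied to rational points, refer to the valuation or order topology. We use the following standard facts without comment; see \cite{PZ} and \cite[\S3]{GGM}.

\begin{fact}
Over a henselian or real closed field, an \'etale morphism is a local homeomorphism on rational points, and the isomorphism type of the fibers of a finite \'etale morphism is locally constant. A nonempty open set of rational points of a smooth irreducible variety is Zariski dense.
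\end{fact}

\begin{lem}\label{quotients}
Let $k$ be large, and let $\phi\in k(C)$ have a simple zero at $y_0\in C(k)$. Then every $c\in k$ equals $\phi(x)/\phi(y)$ for some $x,y\in C(k)$.
\end{lem}
\begin{proof}
The locus $\phi(x)=c\phi(y)$ is \'etale over the $y$-coordinate at $(y_0,y_0)$. Its component through this point has infinitely many rational points, and almost all of them have $\phi(y)\ne0,\infty$.
\end{proof}

\subsection{The Theta Divisor}
If $F\in\Theta$ and $h^0(F)=1$, let $\omega_F$ be a nonzero regular differential vanishing on $F$. It is unique up to a scalar, and its divisor is $F+F^*$, where $F^*=\dv{\kappa-F}$. By Riemann--Roch, $h^0(F+x)=1$ if and only if $x\notin F^*$.

A general canonical divisor is reduced, since the canonical map is an embedding or a separable double cover of a smooth curve. The points of a reduced canonical divisor span a hyperplane of the canonical space, and $g-1$ of them form an $F$ with $h^0(F)=1$ exactly when they are independent. In particular $F\mapsto\omega_F$ is a dominant rational map to $|\kappa|$.

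\begin{fact}[{Riemann; see \cite{Kem} and \cite[\S\S5--6]{Mil}}]\label{riemann}
\leavevmode
\begin{enumerate}
\item The divisor $\Theta$ is smooth at $F$ if and only if $h^0(F)=1$, and then its tangent hyperplane is $\ker\omega_F$.
\item The sum maps $C^{g-1}\to\Theta$ and $C^g\to\Pic^g$ are finite \'etale over the Zariski open sets of classes $M$ with $h^0(M)=1$ and $\dv M$ reduced.
\item If $\deg M=g$, the pullback of $\cO(\Theta)$ along $y\mapsto M-y$ has class $M$.
\end{enumerate}
\end{fact}

Thus, over a henselian or real closed field, the good classes are open in $\Theta$ and in $\Pic^g$, and their points vary continuously.

\begin{lem}\label{translate}
If $n\in J_C$ is nonzero, at most two points $y\in C\subset\Pic^1$ satisfy $y+n\in C$.
\end{lem}
\begin{proof}
If $y+n=z$ and $y'+n=z'$ with $y\ne y'$, then $y+z'$ and $y'+z$ are distinct and linearly equivalent. So $C$ is hyperelliptic and $y'=\iota z$.
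\end{proof}

\begin{dfn}
For $e\in\Pic^{g-1}$, let $\Gamma_e\subset C\times C$ be the scheme-theoretic preimage of $\Theta$ under $(x,y)\mapsto e+x-y$.
\end{dfn}

\begin{lem}\label{gamma}
Suppose $h^0(e)\le1$, and let $\Delta$ be the diagonal.
\begin{enumerate}
\item $\Gamma_e$ is a divisor of class $\Delta+\pr_1^*(\kappa-e)+\pr_2^*e$. It cuts out $\dv{e+x}$ on $\{x\}\times C$ and $\dv{\kappa-e+y}$ on $C\times\{y\}$, whenever these divisors are defined.
\item If $e\notin\Theta$, then $\Gamma_e$ misses $\Delta$ and is finite over both factors.
\item If $e=A\in\Theta$, $B=A^*$ and $A+B$ is reduced, then $\Gamma_A=\Delta+(C\times A)+(B\times C)$.
\end{enumerate}
\end{lem}
\begin{proof}
For general $x$ we have $h^0(e+x)=1$, so $\Gamma_e\ne C\times C$. Its restrictions to the two rulings are given by Fact~\ref{riemann}(3) and the symmetry $\Theta=\kappa-\Theta$. The seesaw principle then gives its class. If $e\notin\Theta$, then $h^0(e+x)=h^0(\kappa-e+y)=1$ for all $x,y$, which gives (2). In (3) the right side is reduced, is contained in $\Gamma_A$, and has the same class.
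\end{proof}

\section{Additive Maps}
We extend an additive injection to points over a Laurent series field, where we can argue by perturbation, and we show that it preserves dimensions of linear systems.

\begin{situation}\label{sit}
Let $k$ be large, let $C/k$ have genus $g\ge2$ and a rational point, and let $f\colon C(k)\to D(L)$ be an additive injection. Put $K=k((t))$. Fix an elementary extension $(k^*,L^*,f)$ of $(k,L,f)$ which is $(|K|+|L|)^+$-saturated. In cases (b) and (c) of Theorem~\ref{main}, we include the ambient local field, the valuation or the ordering in the structure.

By Fact~\ref{pop} we may fix a $k$-embedding $K\subset k^*$. Additivity is expressed by first-order sentences, so we obtain an additive injection $f\colon C(K)\to D(L^*)$. It extends to a degree-preserving homomorphism, again written $f$, on the group of divisor classes generated by $C(K)$.
\end{situation}

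\begin{lem}\label{hzero}
In Situation~\ref{sit} we have $g(D)\le g$. If $g(D)=g$, then $h^0(fA)=h^0(A)$ for every split divisor $A$ on $C_K$.
\end{lem}
\begin{proof}
Suppose $A$ is split and $x\in A$ is not a base point of $|A|$. A small perturbation of $A$ in $|A|$ is then split and avoids $x$. Its image lies in $|fA|$ and avoids $fx$. Hence, for every $x\in A$,
\[
h^0(fA)-h^0(fA-fx)\ \ge\ h^0(A)-h^0(A-x).
\]
Add these inequalities along a chain of split divisors that starts at $0$, passes through $A$, and ends in a large degree $n$. Riemann--Roch gives $n-g(D)\ge n-g$. If the genera agree, every inequality in the chain is an equality.
\end{proof}

From now on we assume $g(D)=g$ in Situation~\ref{sit}. Let $\mu_n$ be the kernel of $J_C(k[[t]])\to J_C(k[t]/t^n)$. These groups form a basis of neighborhoods of $0$ in $J_C(K)$.

\begin{lem}\label{sums}
\leavevmode
\begin{enumerate}
\item If $U\subset C(K)$ is open and nonempty, there are $n$ and $p_1,\dots,p_g\in U$ such that every element of $\mu_n$ has the form $\sum(q_j-p_j)$ with $q_j\in U$.
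\item If $w=p_1+\dots+p_g$ is good over $k$ and $\delta\in\mu_1$, then $w+\delta=q_1+\dots+q_g$, where $q_j\in C(K)$ reduces to $p_j$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), choose the $p_j$ with good sum. In both parts $C^g\to\Pic^g$ is \'etale at $(p_j)$, so the inverse function theorem and Hensel's lemma apply.
\end{proof}

\section{Triangles}
We define triangles and state the property of $f$ around which the proof is organized. Indices $i$ are taken modulo $3$.

\begin{dfn}
A \emph{triangle} is a point $\tau=(x_1,x_2,x_3;F_1,F_2,F_3)$ of $C^3\times(C^{g-1})^3$ such that each $F_i$, viewed as a divisor, is reduced with $h^0(F_i)=1$. Triangles form a Zariski open set $T$, and we define
\[
\pi\colon T\to(\Pic^{g-1})^3,\qquad \pi(\tau)=(F_i-x_i+x_{i+1})_i .
\]
For $e=(e_1,e_2,e_3)$, let $\Sigma(e)\subset C^3$ be the scheme defined by the three conditions $(y_i,y_{i+1})\in\Gamma_{e_i}$. The triangle $\tau$ is \emph{critical} if
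\begin{equation}\label{crit}
\omega_{F_1}(x_1)\,\omega_{F_2}(x_2)\,\omega_{F_3}(x_3)=\omega_{F_1}(x_2)\,\omega_{F_2}(x_3)\,\omega_{F_3}(x_1)
\end{equation}
in the tensor product of the cotangent lines at $x_1,x_2,x_3$. Let $R\subset T$ be the subscheme defined by \eqref{crit}.
\end{dfn}

\begin{lem}\label{criterion}
The following are equivalent: $\tau$ is critical; $\pi$ is not \'etale at $\tau$; the tangent space of $\Sigma(\pi(\tau))$ at $(x_1,x_2,x_3)$ is nonzero.
\end{lem}
\begin{proof}
The source and target of $\pi$ are smooth of dimension $3g$. By Fact~\ref{riemann}, both $\ker d\pi$ and the tangent space in question are identified with the triples of tangent vectors $v_i$ at $x_i$ such that $\omega_{F_i}(v_i)=\omega_{F_i}(v_{i+1})$ for all $i$. The determinant of this system is the difference of the two sides of \eqref{crit}.
\end{proof}

\begin{dfn}
Write $F_i=G_i+u_i$, where $u_i$ is the last point of $F_i$. A triangle is \emph{regular} if for each $i$ the divisor $F_i+x_i+x_{i+1}$ is reduced, and $h^0(G_i+y+z)=1$ for all $y,z\in\{u_i,x_i,x_{i+1}\}$, including $y=z$.
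\end{dfn}

For a regular triangle, $|\kappa-G_i|$ is a pencil. The points $u_i,x_i,x_{i+1}$ are not base points, and the associated map $\phi\colon C\to\mathbb P^1$ separates them and is \'etale at each. If $\phi=\beta/\alpha$ with $\alpha,\beta\in H^0(\kappa-G_i)$, then
\begin{equation}\label{pencil}
\omega_{G_i+u}=\beta-\phi(u)\alpha .
\end{equation}
So the \emph{slope} $\omega_{G_i+u}(x_i)/\omega_{G_i+u}(x_{i+1})$ is a nonconstant fractional linear function of $\phi(u)$. As a function of $u$, it is finite, nonzero and \'etale at $u_i$.

\begin{lem}\label{regular}
Regular triangles are Zariski dense in every irreducible component of $R$. If $C(k)$ is infinite, there is a regular critical triangle over $k$.
\end{lem}
\begin{proof}
The $i$th regularity condition is Zariski open and involves only $(x_i,x_{i+1},F_i)$. It holds generically, because $h^0(2y)=1$ for general $y$. For general $F,x_1,x_2,x_3$, the triangle $(x_1,x_2,x_3;F,F,F)$ proves the second claim.

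For the first claim, work over $\bar k$. Suppose that $(x_1,x_2,F_1)$ satisfies \eqref{crit} for all $x_3,F_2,F_3$. For general $x_3$ the other two slopes are nonconstant functions of $F_2$ and $F_3$, so $\omega_{F_1}(x_1)=\omega_{F_1}(x_2)=0$. Such triples have codimension two. In particular $R$ is a hypersurface. A component of $R$ on which, say, the first regularity condition failed identically would be pulled back from a hypersurface in the variables $(x_1,x_2,F_1)$, and we have just excluded this.
\end{proof}

By Lemma~\ref{hzero}, $f$ sends triangles on $C_K$ to triangles on $D_{L^*}$.

\begin{dfn}\label{preserves}
In Situation~\ref{sit}, we say that $f$ \emph{locally preserves criticality} if there is a regular critical $\tau^0\in T(K)$ such that $f\tau$ is critical for every critical $\tau\in T(K)$ near $\tau^0$.
\end{dfn}

\section{Constructing the Field Embedding}
This section proves the following reduction. We first construct an embedding of $K$, then an isomorphism of curves, and finally we descend both.

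\begin{prop}\label{reconstruct}
If $f$ locally preserves criticality, then the conclusions of Theorem~\ref{main} hold.
\end{prop}

Let $\tau^0=(x_1,x_2,x_3;F_1,F_2,F_3)$ be as in Definition~\ref{preserves}. Trivialize the cotangent bundle of $C_K$ near the $x_i$. For $x$ near $x_1$, and for $F$ near $F_1$, $F_2$, $F_3$ respectively, put
\[
a(x,F)=\frac{\omega_F(x)}{\omega_F(x_2)},\qquad
b(F)=\frac{\omega_F(x_3)}{\omega_F(x_2)},\qquad
c(x,F)=\frac{\omega_F(x_3)}{\omega_F(x)} .
\]
Define $a',b',c'$ by the same formulas after applying $f$ to all points, using any fixed choice of bases for the cotangent lines of $D$. Their values are finite and nonzero, by regularity and Lemma~\ref{hzero}. Rescale all six functions to take the value $1$ at $\tau^0$. Since $\tau^0$ and $f\tau^0$ are critical, the hypothesis says that $ac=b$ implies $a'c'=b'$.

\begin{lem}\label{field}
There are a field embedding $\sigma\colon K\to L^*$ and nonzero scalars $\gamma(x)$ such that $a'(x,F)=\gamma(x)\,\sigma(a(x,F))$ for all $(x,F)$ near $(x_1,F_1)$.
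\end{lem}
\begin{proof}
The map $u\mapsto b(G_2+u)$ is a local homeomorphism at $u_2$. So we may define $\sigma_0$ near $1\in K$ by $\sigma_0(b(G_2+u))=b'(G_2+u)$. Then
\[
a'(x,F)\,c'(x,F')=\sigma_0\bigl(a(x,F)\,c(x,F')\bigr)
\]
for $(x,F,F')$ near $(x_1,F_1,F_3)$. Take $x=x_1$. Setting $F'=F_3$ or $F=F_1$ gives $a'=\sigma_0(a)$ and $c'=\sigma_0(c)$ there. As $a(x_1,\cdot)$ and $c(x_1,\cdot)$ take all values near $1$, the map $\sigma_0$ is a multiplicative homomorphism on $1+I$, where $I=t^nk[[t]]$ and $n$ is large. For each $x$ near $x_1$, the implicit function theorem gives $F'$ near $F_3$ with $c(x,F')=1$. Hence
\begin{equation}\label{local}
a'(x,F)=\gamma(x)\,\sigma_0(a(x,F)).
\end{equation}
It remains to extend $\sigma_0$ to a field embedding.

Let $\phi$ be given by $|\kappa-G_1|$, normalized to take the values $0,1,\infty$ at $x_1,u_1,x_2$. By Lemma~\ref{hzero} we may define $\phi'$ on $D$ in the same way from $fG_1,fx_1,fu_1,fx_2$. Divide \eqref{local} for $F=G_1+u$ by \eqref{local} for $F=F_1$. By \eqref{pencil} we get
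\[
\frac{\phi'(fu)-\phi'(fx)}{1-\phi'(fx)}=\sigma_0\Bigl(\frac{\phi(u)-\phi(x)}{1-\phi(x)}\Bigr).
\]
Put $\psi(w)=\sigma_0(1+w)-1$. Subtracting $1$ from both sides gives
\[
\frac{\phi'(fu)-1}{1-\phi'(fx)}=\psi\Bigl(\frac{\phi(u)-1}{1-\phi(x)}\Bigr).
\]
The case $x=x_1$ reads $\phi'(fu)-1=\psi(\phi(u)-1)$, so $\psi$ has finite fibers near $0$. After increasing $n$, the homomorphism $\sigma_0$ is therefore injective on $1+I$. Since $\phi$ is \'etale at $u_1$ and $x_1$, we may also assume that there is a function $\chi$ with
\begin{equation}\label{scale}
\psi(\lambda w)=\chi(\lambda)\psi(w)\qquad(\lambda\in1+I,\ w\in I).
\end{equation}

For $v,w\in I$ we have $1+w+v=(1+w)(1+v/(1+w))$, and so
\[
\psi(w+v)=\psi(w)+\eta(w)\psi(v),\qquad \eta(w)=\sigma_0(1+w)\,\chi\bigl((1+w)^{-1}\bigr).
\]
Symmetry in $v$ and $w$ forces $\eta=1+\epsilon\psi$ for a constant $\epsilon$. Thus
\[
\psi(w+v)=\psi(w)+\psi(v)+\epsilon\,\psi(w)\psi(v).
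\]
Replace $v,w$ by $\lambda v,\lambda w$ with $\lambda\ne1$ and use \eqref{scale}. We find $\epsilon\chi(\lambda)^2=\epsilon\chi(\lambda)$. Injectivity of $\psi$ gives $\chi(\lambda)\ne0,1$, so $\epsilon=0$ and $\psi$ respects sums. Expanding $\sigma_0((1+v)(1+w))$ now gives $\psi(vw)=\psi(v)\psi(w)$. Therefore $\sigma(w/v)=\psi(w)/\psi(v)$ defines a field embedding of $K$ that agrees with $\sigma_0$ on $1+I$.
\end{proof}

\begin{lem}\label{curve}
Over an algebraic closure of $L^*$, there is an isomorphism $h\colon C^\sigma\to D$ with $f(x)=h(x^\sigma)$ for all $x\in C(K)$.
\end{lem}
\begin{proof}
Choose $g$ divisors $F$ near $F_1$ whose forms $\omega_F$ are a basis of $H^0(\kappa)$. By Lemma~\ref{field}, suitable multiples of the $\omega_F$ and of the $\omega_{fF}$ define maps $j$ and $j'$ from $C_K$ and $D$ to $\mathbb P^{g-1}$ such that
\[
j'(fx)=j(x)^\sigma
\]
for $x$ in a neighborhood $U$ of $x_1$. So $j'$ and $j^\sigma$ have the same image $X$. As $X$ lies in no hyperplane, $j'$ is the canonical map of $D$. If $X$ is not rational, both maps are isomorphisms onto $X$, and we obtain $h$ with $f(x)=h(x^\sigma)$ on $U$.

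Otherwise both maps are separable double covers. Let $\Lambda=C^\sigma\times_XD$, which contains $(x^\sigma,fx)$ for $x\in U$. Choose $n$ for $U$ as in Lemma~\ref{sums}(1), and let $H\subset J_C^\sigma\times J_D$ be the Zariski closure of the group $\{(\delta^\sigma,f\delta):\delta\in\mu_n\}$. It lies in a translate of the image of $\Lambda^g$, so $\dim H\le g$.

Shrink $U$ so that $U-U\subset\mu_n$. If a component $\Lambda_0$ of $\Lambda$ contains infinitely many points $(x^\sigma,fx)$ with $x\in U$, then $\Lambda_0-\Lambda_0\subset H$. Some component does, so $H\to J_C^\sigma$ is surjective, and its kernel is finite. If $\Lambda$ were irreducible, that kernel would contain $(0,y-\iota y)$ for all $y\in D$. So $\Lambda$ has two components, which are the graphs of isomorphisms $h$ and $\iota h$. If both contained infinitely many of our points, the kernel would contain $0\times 2J_D$. Thus, after naming the components suitably, we again have $f(x)=h(x^\sigma)$ on a nonempty open set.

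In either case Lemma~\ref{sums}(1) gives $f\delta=h_*\delta^\sigma$ for all $\delta$ in some $\mu_m$. Let $x\in C(K)$ be arbitrary. For all $y$ near $x$ we obtain $fy-h(y^\sigma)=fx-h(x^\sigma)$ in $J_D$. By Lemma~\ref{translate} this class is zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{reconstruct}]
Choose a general split divisor $G$ of degree $g-2$ over $k$, and general points $y_0,y_1,y_\infty\in C(k)$. Let $\phi\in k(C)$ be given by $|\kappa-G|$, with values $0,1,\infty$ at these points. Let $\phi'\in L(D)$ be defined in the same way from their images under $f$. Lemma~\ref{curve} gives $\phi'\circ h=\phi^\sigma$, so
\[
\sigma(\phi(x))=\phi'(fx)\in L\cup\{\infty\}\qquad(x\in C(k)).
\]
By Lemma~\ref{quotients}, $\sigma(k)\subset L$. The same formula shows that $\sigma|_k$ is determined by $f$. The graph of $h$ is the closure of the $L$-points $(x^\sigma,fx)$ with $x\in C(k)$, so $h$ is unique and defined over $L$.

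If $f$ is surjective, every $L$-point of $C^\sigma$ comes from $C(k)$. If $L$ is also large, Lemma~\ref{quotients} applied to $\phi^\sigma$ gives $L=\sigma(k)$.
\end{proof}

\section{Split Canonical Divisors}
In this section we work in Situation~\ref{sit} and assume that $C$ has a split canonical divisor. We construct a scheme $\Sigma(e)$ whose points are all rational, with exactly one double point. We then use the class of the sum of its points to carry the double point over to $D$.

\subsection{Visible Classes}
By Lemma~\ref{hzero}, the class $f\kappa$ has degree $2g-2$ and $g$ independent sections. So it is the canonical class $\kappa_D$ of $D$.

\begin{dfn}
A class $F\in\Theta(K)$ is \emph{visible} if $F$ or $\kappa-F$ is good. A $K$-point $(x,y)$ of $\Gamma_e$ is visible if $e+x-y$ is. A $K$-point of $\Sigma(e)$ is visible if its three pairs $(y_i,y_{i+1})$ are.
\end{dfn}

Visible classes form an open subset of $\Theta(K)$, and $f$ sends them into the theta divisor of $D$.

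Let $\cA$ be the set of $A\in\Theta(K)$ such that $h^0(A)=1$ and $A+A^*$ is split. It is open, and nonempty by hypothesis. For general $A\in\cA$, the divisor $A+A^*$ avoids any given finite set.

\begin{lem}\label{visible}
Let $A\in\cA$ and $B=A^*$. A $K$-point $(x,y)$ of $\Gamma_A$ whose coordinates do not both lie in $A+B$ is smooth and visible.
\end{lem}
\begin{proof}
Smoothness follows from Lemma~\ref{gamma}(3). Hence $F=A+x-y$ is a smooth point of $\Theta$, and $h^0(F)=h^0(\kappa-F)=1$. If $x=y$, then $F=A$. If $y\in A$, then $F=(A-y)+x$ is split. If $x\in B$, then $\kappa-F=(B-x)+y$ is split.
\end{proof}

\subsection{A Degenerate Configuration}
Choose $A_2,A_3\in\cA$ such that, with $B_i=A_i^*$, the divisors $A_2+B_2$ and $A_3+B_3$ are disjoint. Let $S$ be the union of their supports, and fix $q\in B_3$. In the canonical space, $q$ lies in the span of the independent set $A_3$. By basis exchange there is $p\in A_3$ with $A_3-p+q\in\cA$. If $C$ is hyperelliptic, then necessarily $p=\iota q$.

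\begin{lem}\label{first}
There is $A_1\in\cA$, with $A_1+A_1^*$ disjoint from $S$, such that $E=A_1-p+q$ has the following properties:
\begin{enumerate}
\item $E\notin\Theta$;
\item $E+s$ is good for $s\in A_2+A_3$, and $\kappa-E+s$ is good for $s\in B_2+B_3$;
\item $\Gamma_E\cap(S\times S)=\{(p,q)\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $G$ be a general split divisor near $A_3-p$. Then $G+p$ and $A_0=G+q$ lie in $\cA$. With $B_0=A_0^*$, the divisor $A_0+B_0$ is a general canonical divisor through $q$. The system $|\kappa-q|$ has no base points, except for $\iota q=p$ in the hyperelliptic case. So $A_0\cap S=\{q\}$ and $B_0\cap S\subset\{p\}$. In particular $A_0+s$ and $B_0+s$ are good for $s\in S\setminus\{p,q\}$.

Now take $A_1$ general and sufficiently near $G+p$, so that $E$ is near $A_0$. Then (2) holds for $s\ne p,q$ by openness. The classes
\[
E+p=A_1+q,\qquad \kappa-E+q=A_1^*+p
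\]
are good because $A_1+A_1^*$ avoids $S$. This proves (2). It also proves (1), since $p\notin\dv{E+p}$.

A point of $S\times S$ off $\Gamma_{A_0}$ stays off $\Gamma_E$. A point of $S\times S$ on $\Gamma_{A_0}$ is diagonal, or has first coordinate $p$, or has second coordinate $q$. By (1) and the displayed formulas, the only such point on $\Gamma_E$ is $(p,q)$.
\end{proof}

\begin{lem}\label{degenerate}
Let $e^0=(E,A_2,A_3)$. The scheme $\Sigma(e^0)$ is finite. It has length two at $(p,q,q)$, and all its other points are reduced, $K$-rational and visible.
\end{lem}
\begin{proof}
Let $(x,y,z)$ be a geometric point. By Lemma~\ref{gamma}(3) it satisfies one condition from each of the lists
\[
\{\,z=y,\quad z\in A_2,\quad y\in B_2\,\},\qquad \{\,z=x,\quad x\in A_3,\quad z\in B_3\,\}.
\]
Three of the nine combinations are impossible. We cannot have $x=y=z$, by Lemma~\ref{first}(1). We cannot have $z\in A_2\cap B_3$. And we cannot have $(x,y)\in A_3\times B_2$, by Lemma~\ref{first}(3).

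Each of the other six combinations sets $z$ equal to $x$, to $y$, or to a point of $S$. Each also fixes $x$ in $A_2+A_3$ or $y$ in $B_2+B_3$. The remaining coordinate then lies in $\dv{E+x}$ or $\dv{\kappa-E+y}$, which is split by Lemma~\ref{first}(2). So there are finitely many points, all are rational, and $(x,y)$ is a visible point of $\Gamma_E$. Moreover $\Sigma(e^0)$ is reduced wherever $(y,z)$ and $(z,x)$ are smooth points of $\Gamma_{A_2}$ and $\Gamma_{A_3}$, since there it is locally one of these split fibers.

If $y,z\in A_2+B_2$, the second list gives $x\in S$. Then $y=q$ by Lemma~\ref{first}(3), which is absurd. If $z,x\in A_3+B_3$, the first list gives $y=z$ or $y\in B_2$, and Lemma~\ref{first}(3) gives $(x,y,z)=(p,q,q)$. So at every other point Lemma~\ref{visible} applies to both pairs, and the point is reduced and visible.

Near $(p,q,q)$, the last two conditions say that $z=y$ and that $(x,y)$ lies on $(\{p\}\times C)+(C\times\{q\})$. Each branch meets $\Gamma_E$ there with multiplicity one.
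\end{proof}

\subsection{The Trace Relation}
\begin{lem}\label{trace}
There are an integer $N$ and integral linear forms $\ell_1,\ell_2,\ell_3$, depending only on $g$, with the following property. On any curve of genus $g$, if $h^0(e_i)\le1$ for all $i$ and $\Sigma(e)$ is finite, then $\Sigma(e)$ has length $N$ and
\[
\pr_{i*}[\Sigma(e)]\sim\ell_i(e_1,e_2,e_3,\kappa).
\]
\end{lem}
\begin{proof}
By Lemma~\ref{gamma}(1), the cycle $[\Sigma(e)]$ represents the product
\[
\prod_i\bigl(\Delta_{i,i+1}+\pr_i^*(\kappa-e_i)+\pr_{i+1}^*e_i\bigr)
\]
in the Chow ring of $C^3$. Expand it. The product of the three diagonals is $-\kappa$ on the small diagonal. Each other monomial pushes forward to zero, or to one of the classes $e_j$, $\kappa-e_j$ times a power of $g-1$, in a way that does not depend on the curve.
\end{proof}

\begin{prop}\label{splitcase}
If $C$ has a split canonical divisor, then $f$ locally preserves criticality.
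\end{prop}
\begin{proof}
The triangle $\tau^1=(p,q,q;A_1,A_2,A_3-p+q)$ satisfies $\pi(\tau^1)=e^0$. Its third form is $\omega_{A_3}$, which has simple zeros at $p$ and $q$. Its other two forms vanish at neither point. So $\tau^1$ satisfies \eqref{crit}, and the derivative of that equation with respect to $x_1$ is nonzero. Thus $R$ is smooth at $\tau^1$. By Lemma~\ref{regular} there are regular critical $K$-triangles arbitrarily near $\tau^1$. It suffices to show that $f\tau$ is critical for every such $\tau=(x_i;F_i)$ that is near enough. Put $e=\pi(\tau)$ and $\xi=(x_1,x_2,x_3)$.

\emph{The cycle on $C$.} By properness $\Sigma(e)$ is finite. By the implicit function theorem, the $N-2$ reduced points of $\Sigma(e^0)$ deform to visible $K$-points $\xi_1,\dots,\xi_{N-2}$ of $\Sigma(e)$, distinct from each other and from $\xi$. By Lemma~\ref{criterion} the point $\xi$ is not reduced. Counting lengths,
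\begin{equation}\label{cycle}
[\Sigma(e)]=2\xi+\xi_1+\dots+\xi_{N-2}.
\end{equation}

\emph{Finiteness on $D$.} Fix in advance a general $r\in C(K)$ near $p$. Then $E+r$ is good, $\dv{E+r}$ avoids $S$, and $r$ is not the first coordinate of a point of $\Sigma(e^0)$. So the following holds for $e^0$, and hence for all nearby $e$: the class $e_1+r$ is good; for each $y\in\dv{e_1+r}$ the class $e_2+y$ is good; and for each $z\in\dv{e_2+y}$ the class $e_3+z$ is good and $r\notin\dv{e_3+z}$.

Since $f$ is injective and preserves good classes, the same statement holds for $fe$ and $fr$. So no geometric point of $\Sigma(fe)$ has first coordinate $fr$. Next, $fe_i+fx_i=f(F_i+x_{i+1})$ is good and its divisor avoids $fx_i$, so $fe_i$ is not effective. By Lemma~\ref{gamma}(2), the projection $\pr_1\colon\Sigma(fe)\to D$ is finite. It is not surjective, so $\Sigma(fe)$ is finite.

\emph{The cycle on $D$.} By visibility, $f\xi$ and the $f\xi_j$ are $N-1$ distinct points of $\Sigma(fe)$. Hence
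\[
[\Sigma(fe)]=\zeta+f\xi+f\xi_1+\dots+f\xi_{N-2}
\]
for some point $\zeta$. Push \eqref{cycle} forward by $\pr_i$ and apply $f$. Since $f\ell_i(e,\kappa)=\ell_i(fe,\kappa_D)$, Lemma~\ref{trace} gives $\pr_i(\zeta)\sim fx_i$. Thus $\pr_i(\zeta)=fx_i$ for all $i$, that is, $\zeta=f\xi$. So $f\xi$ is a double point, and $f\tau$ is critical by Lemma~\ref{criterion}.
\end{proof}

\section{Automatic Continuity}
We now drop the assumption on canonical divisors. We show that a weak form of continuity is enough for $f$ to preserve criticality, and then we verify it in cases (b) and (c).

\subsection{A Criterion}
In Situation~\ref{sit}, let $\cO$ be a valuation ring of $L^*$ containing $L$, with residue field $L'$. Let $\rho$ denote $f$ followed by reduction to $L'$, both on points and on divisor classes. By Lemma~\ref{sums}(2), $\rho$ is defined on $\mu_1$.

\begin{prop}\label{continuity}
If $\rho(\mu_1)$ is not Zariski dense in $J_D$, then $f$ locally preserves criticality.
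\end{prop}
\begin{proof}
For $x\in C(k)$, let $U_x\subset C(K)$ be the set of points reducing to $x$. We first show that $\rho(U_x)=\{fx\}$. We have $\rho(U_x)-fx\subset\rho(\mu_1)$, and $D-fx$ generates $J_D$. So each $\rho(U_x)$ is finite, and then $\rho(\mu_1)$ is finite by Lemma~\ref{sums}(2). By Lemma~\ref{translate}, $\rho(U_x)=\{fx\}$ for all but finitely many $x$. Choosing the $p_j$ in Lemma~\ref{sums}(2) among such points gives $\rho(\mu_1)=0$. The claim follows for all $x$.

Let $\tau=(x_i;F_i)$ be a regular critical triangle over $k$. There are tangent vectors $v_i$ at $x_i$, all nonzero, with $\omega_{F_i}(v_i)=\omega_{F_i}(v_{i+1})$. Choose $x_i'\in U_{x_i}$ with first-order term $v_i$, and put
\[
\delta_i=(x_i'-x_i)-(x_{i+1}'-x_{i+1})\in\mu_1 .
\]
Let $\vartheta$ be a local equation for $\Theta$ at $F_i$, and let $u(s)$ be a formal parametrization of $C$ at $u_i$. The series $\vartheta(G_i+u(s)+\delta_i)\in k[[s,t]]$ vanishes at $t=0$, so it equals $t\Psi(s,t)$. Up to a unit,
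\[
\Psi(s,0)=\omega_{G_i+u(s)}(v_i)-\omega_{G_i+u(s)}(v_{i+1}).
\]
This has a simple zero at $s=0$, because the slope is \'etale at $u_i$. Hensel's lemma gives $u_i'\in U_{u_i}$ with $G_i+u_i'+\delta_i\in\Theta$. By Fact~\ref{riemann}(2), this class is the sum of a tuple $F_i'$ of $K$-points reducing to $F_i$.

The $K$-triangles $(x_i;G_i+u_i')$ and $(x_i';F_i')$ are distinct, reduce to $\tau$, and have the same image under $\pi$. So their images under $f$ are distinct $\cO$-points which reduce to $f\tau$ and have the same image under $\pi$. Therefore $\pi$ is not \'etale at $f\tau$, and $f\tau$ is critical.

We have shown that $f$ sends every regular critical triangle over $k$ to a critical triangle. This is a first-order statement, so it holds over $k^*$ and hence over $K$. Such triangles exist by Lemma~\ref{regular}.
\end{proof}

\subsection{Subfields of $\R$ and $\Q_p$}
\begin{prop}\label{localcase}
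In case (b) of Theorem~\ref{main}, $f$ locally preserves criticality.
\end{prop}
\begin{proof}
Write $\Q_v$ for $\R$ or $\Q_p$. Let $\cO$ be the ring of finite elements of $L^*$, so that reduction is the standard part map to $\Q_v$. We show that $\rho(\mu_1)$ is finite. If not, its closure $H$ in the compact Lie group $J_D(\Q_v)$ is a Lie subgroup of positive dimension, by the closed subgroup theorem \cite{Ser}. So there is a tangent vector $\nu\ne0$ with $\exp(s\nu)\in H$ for all small $s\in\Q_v$.

Let $Y$ be the closure of $f(C(k))$ in $D(\Q_v)$. It contains $\rho(C(K))$. Let $W$ be the image of $Y^g$ in $\Pic^g_D(\Q_v)$, which is compact. By Lemma~\ref{sums}(2), we have $fw+H\subset W$ for every good class $w$ of degree $g$ over $k$. So $Y$ is uncountable, and $f(C(k))$ has infinitely many accumulation points.

Let $y$ be an accumulation point, and let $F$ be the sum of $y$ and $g-2$ points of $f(C(k))$. Assume that $F$ is reduced and $h^0(F+y)=1$. Such $F$ are Zariski dense in the theta divisor of $D$. By Lemma~\ref{hzero}, the class $F+y$ is a limit of classes $fw$ with $w$ good. Hence $F+y+\exp(s\nu)\in W$ for all small $s$.

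Near $F+y$ we may identify $\Pic^g_D$ with $\Sym^gD$. Let $\mathfrak d$ be the discriminant of the two points near $y$, computed in a local coordinate. It is a square at every nearby point of $W$. So $\mathfrak d(F+y+\exp(s\nu))$ is a square for all small $s$. It vanishes at $s=0$, and so its derivative must vanish there too. The hypersurface $\mathfrak d=0$ is smooth and consists of the divisors with a double point near $y$, so its tangent space is $\ker\omega_F$. Thus $\omega_F(\nu)=0$. These forms span $H^0(\kappa_D)$, so $\nu=0$, a contradiction. Now apply Proposition~\ref{continuity}.
\end{proof}

\subsection{Henselian and Real Closed Fields}
Let $Z_C\subset\Pic^g_C$ be the proper Zariski closed set of classes $M$ for which $h^0(M)>1$ or $\dv M$ is not reduced. Define $Z_D$ in the same way.

\begin{lem}\label{boundary}
Let $L$ be henselian or real closed, and let $y\in D(L)$. If $D$ has no split canonical divisor, then every neighborhood of $gy$ in $\Pic^g_D(L)$ contains good classes, and also classes outside $Z_D$ that are not good.
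\end{lem}
\begin{proof}
For a general split $F$ of degree $g-1$, the divisor $F+F^*$ is reduced but not split. So $L$ has a separable extension of some degree between $2$ and $g-1$. Hence there are monic separable polynomials $P_1,P_2$ of degree $g$ over $L$, of which only the first splits.

Choose a function on $D$ with a simple zero at $y$. The induced map $\Sym^gD\to\Sym^g\mathbb P^1$ is \'etale at $gy$. For small $\epsilon\ne0$, the polynomials $\epsilon^gP_j(X/\epsilon)$ therefore lift to reduced divisors near $gy$, of which only the first is split. These properties are open, so we may perturb both divisors to have $h^0=1$.
\end{proof}

\begin{prop}\label{henselcase}
In case (c) of Theorem~\ref{main}, $f$ locally preserves criticality.
\end{prop}
\begin{proof}
If $D$ has a split canonical divisor, then so does $C$, by Lemma~\ref{hzero} applied to $f^{-1}$. In that case Proposition~\ref{splitcase} applies. So assume that $D$ has none. Fix $y\in D(L)$ and put $w=gy$.

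Let $\cO$ be the ring of elements of $L^*$ bounded by an element of $L$. It is a coarsening of a henselian valuation ring, or a convex subring of a real closed field, and so it is henselian. By Proposition~\ref{continuity} it suffices to prove that $w+\rho(\mu_1)\subset Z_D$. Suppose instead that $w+\rho\delta\notin Z_D$ for some $\delta\in\mu_1$.

If $w'\in\Pic^g_D(L^*)$ reduces to $w$, then $w'+f\delta$ is an $\cO$-point of the complement of $Z_D$. By Fact~\ref{riemann}(2) and henselianity, it contains a split divisor if and only if $w+\rho\delta$ does over $L'$. The points reducing to $w$ are exactly those lying in every ball about $w$ defined over $L$. By saturation there is one such ball $V\subset\Pic^g_D(L)$ with the following property:
\begin{quote}
$(*)$\quad whether $w'+f\delta$ contains a split divisor over $L^*$ does not depend on $w'\in V$.
\end{quote}

The group generated by $D(L)$ is open and contains $w$. After shrinking $V$, we may therefore assume that $f^{-1}$ is defined on $V$. Every nonempty open subset of $V$ contains a translate of the sum of $g$ infinite subsets of $D(L)$. So its image under $f^{-1}$ is Zariski dense in $\Pic^g_C$. By Lemma~\ref{boundary}, we can thus choose $w_1,w_2\in V$ outside $Z_D$, with only $w_1$ good, such that the classes $m_j=f^{-1}w_j$ lie outside $Z_C$.

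Both $f$ and $f^{-1}$ preserve the property of containing a split divisor, also in the elementary extension. So $m_1$ is good and $m_2$ is not. The class $m_j+\delta$ is represented by a divisor that is finite \'etale over $k[[t]]$, with special fiber $\dv{m_j}$. As a scheme, $\dv{m_j+\delta}$ is therefore the base change of $\dv{m_j}$ to $K$. Since $k^*$ is an elementary extension of $k$, it splits over $k^*$ exactly when $\dv{m_j}$ splits over $k$. Applying $f$, we find that $w_1+f\delta$ contains a split divisor and $w_2+f\delta$ does not. This contradicts $(*)$.
\end{proof}

\section{Proofs of the Main Results}
It remains to assemble the results of the previous three sections.

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{hzero} the two genera agree. In cases (a), (b) and (c), the map $f$ locally preserves criticality by Propositions~\ref{splitcase}, \ref{localcase} and \ref{henselcase} respectively. Apply Proposition~\ref{reconstruct}.
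\end{proof}

\begin{lem}\label{examples}
Let $C/k$ have genus $g\ge2$ and infinitely many rational points. Then $C$ has a split canonical divisor if it is hyperelliptic, if $k$ is separably closed, or if $k$ is PAC of characteristic zero.
\end{lem}
\begin{proof}
In the first case take $g-1$ general pairs $x+\iota x$. In the second take a general canonical divisor. In the third we may assume that $C$ is not hyperelliptic. The monodromy group of the hyperplane sections of the canonical curve is then the full symmetric group \cite[III.1]{ACGH}. So the variety of ordered reduced canonical divisors is geometrically integral, and it has a $k$-point.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{iso}]
The map $\Phi$ restricts to a bijection $f\colon C_1(k_1)\to C_2(k_2)$ which respects the base points, and both $f$ and $f^{-1}$ are additive. By Lemma~\ref{hzero} the genera agree. If Lemma~\ref{examples} applies to $C_2$, use Theorem~\ref{main}(a) for $f^{-1}$. In the other cases use Theorem~\ref{main}(b) or (c) for $f$. Since both fields are large, the field embedding is an isomorphism.
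\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
Suppose that every finite $S\subset C(\bar k_0)$ admits a counterexample $f_S\colon S\to D_S(L_S)$. Choose an ultrafilter on the set of all such $S$ which contains $\{S:x\in S\}$ for each $x\in C(\bar k_0)$. Let $L$ be the ultraproduct of the $L_S$.

Embed the $D_S$ tricanonically. They are then fibers of a single family of curves over a scheme of finite type over $\Q$, so their ultraproduct is a curve $D$ of genus $g$ over $L$. In this family, linear equivalence between effective divisors of a fixed degree is a Zariski closed condition. So the $f_S$ induce an additive injection $C(\bar k_0)\to D(L)$.

Theorem~\ref{main}(a) gives an embedding $\sigma\colon\bar k_0\to L$ and an isomorphism $C^\sigma\simeq D$. Write $k_0=\Q(\alpha)$. The embedding $\sigma|_{k_0}$ is a root in $L$ of the minimal polynomial of $\alpha$, and the isomorphism is a projective linear transformation. By \L o\'s's theorem, both exist over $L_S$ for almost all $S$. This contradicts the choice of the $D_S$.

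For the last assertion, restrict the given homomorphism to $S$.
\end{proof}

\end{document}
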